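\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{$p$-Factor-criticality of vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $p\equiv n\pmod 2$, a graph on $n$ vertices is \emph{$p$-factor-critical} if a perfect matching remains whichever $p$ vertices are deleted. Sun and Zhang determined the $3$-factor-critical and the $4$-factor-critical vertex-transitive graphs. We give a characterization for every $p$: a connected vertex-transitive graph is $p$-factor-critical if and only if every block of imprimitivity $B$ whose neighborhood $N(B)$ is a vertex-cut satisfies $|N(B)|\geq p+c_0(B)$, where $c_0(B)$ counts the odd components induced by $B$. It follows that degree at least $\max\{p+1,2p-3\}$ forces a connected non-bipartite vertex-transitive graph to be $p$-factor-critical. This bound is sharp for every $p$, and we determine the exceptions of degree $2p-4$ for $p\geq5$. When the degree is at least $3p/2$, a large independent set is the only obstruction.
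\end{abstract}

\section{Introduction}

All graphs here are finite and simple. Let $p$ and $n$ have the same parity. Following Favaron \cite{Favaron} and Yu \cite{Yu}, a graph $G$ of order $n$ is called \emph{$p$-factor-critical} if $G-P$ has a perfect matching for every set $P$ of $p$ vertices. The cases $p=1$ and $p=2$ are the \emph{factor-critical} graphs of Gallai \cite{Gallai} and the \emph{bicritical} graphs of Lov\'asz \cite{Lovasz}. If $1\leq p\leq n-2$, such a graph has minimum degree at least $p+1$, since otherwise some vertex could be isolated.

A related notion is due to Plummer \cite{Plummer}. For $q<n/2$, a connected graph of even order $n$ with a perfect matching is \emph{$q$-extendable} if each matching with $q$ edges lies in a perfect matching. For $q\geq1$, every $2q$-factor-critical graph of order at least $2q+2$ is $q$-extendable.

A graph is \emph{vertex-transitive} if its automorphism group is transitive on its vertices. It is classical that a connected vertex-transitive graph is factor-critical when its order is odd, and is bipartite or bicritical when its order is even \cite[Theorem 5.5.24]{LP}. Zhang and Sun \cite{ZS} asked what happens for $p\geq3$, and they settled the next two cases.

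\begin{thm}[\cite{ZS,SZ}]\label{old}
Let $p\in\{3,4\}$. A connected non-bipartite vertex-transitive graph of order $n\geq p+2$, $n\equiv p\pmod 2$, is $p$-factor-critical exactly when its degree exceeds $p$.
\end{thm}

The case $p=4$ gives $2$-extendability in degree at least $5$, which bears on the problem of Chan, Chen and Yu \cite{Chan} of describing the $2$-extendable Cayley graphs. Li and Gao \cite{LG} later treated $2$-extendability of bipartite and of cubic vertex-transitive graphs. Perfect matchings of vertex-transitive graphs after the deletion of edges are studied in \cite{LHZ,CLZ}. We know of no earlier analogue of Theorem \ref{old} for any $p\geq5$.

In this paper we answer the question for all $p$ and all degrees. For a set $U$ of vertices of $G$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$, and let $c_0(U)$ be the number of odd components of the induced subgraph $G[U]$. Let $\Gamma$ be a group of automorphisms of $G$ that is transitive on $V(G)$. A \emph{block} of $\Gamma$ is a non-empty set $B\subseteq V(G)$ such that each image $\varphi(B)$, $\varphi\in\Gamma$, is equal to $B$ or disjoint from $B$. Single vertices count as blocks. We call a block $B$ \emph{separating} if $G-N(B)$ is disconnected.

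\begin{thm}\label{main}
Let $G$ be a connected graph of order $n$ with a vertex-transitive group $\Gamma$ of automorphisms, and let $1\leq p\leq n-2$ with $p\equiv n\pmod 2$. Then $G$ is $p$-factor-critical if and only if
\[
|N(B)|\geq p+c_0(B)
\]
for every separating block $B$ of $\Gamma$.
\end{thm}

In a non-complete graph of degree $k$, a one-vertex block gives the condition $k\geq p+1$. So if $\Gamma$ is primitive, for instance if $n$ is prime, then $G$ is $p$-factor-critical if and only if $k\geq p+1$. For a Cayley graph of a group $\Gamma$ with edges $\{x,xs\}$, $s\in S$, only the subgroups $B$ of $\Gamma$ have to be tested. There $N(B)=BS\setminus B$, and $c_0(B)$ is the index of $\langle B\cap S\rangle$ in $B$ if $\langle B\cap S\rangle$ has odd order, and is $0$ otherwise.

Theorem \ref{main} yields the exact degree threshold for every $p$. Let $C_\ell[F]$ be the graph obtained from a cycle of length $\ell\geq3$ by replacing each vertex with a copy of $F$ and joining consecutive copies completely. Let $\overline{K_b}$ be the edgeless graph of order $b$.

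\begin{thm}\label{threshold}
Let $G$ be a connected non-bipartite vertex-transitive graph of order $n$ and degree $k$, and let $p\geq1$ with $p\equiv n\pmod2$. Suppose $k\geq\max\{p+1,2p-4\}$. Then $G$ fails to be $p$-factor-critical if and only if\\
$(a)$ $p\geq5$ and $G\cong C_\ell[\overline{K_{p-2}}]$ for some odd $\ell$, or\\
$(b)$ $p=6$ and $G\cong C_\ell[K_3]$ for some even $\ell$.\\
In particular, $G$ is $p$-factor-critical whenever $k\geq\max\{p+1,2p-3\}$.
\end{thm}

The cases $p=3,4$ are Theorem \ref{old}, of which we thus obtain a new proof. For $p=5$ we find that a connected vertex-transitive graph of odd order at least $7$ is $5$-factor-critical if and only if its degree is at least $6$ and it is not $C_\ell[\overline{K_3}]$. Well below the threshold, the independence number $\alpha(G)$ still decides the question.

\begin{thm}\label{alpha}
Let $G$ be a connected vertex-transitive graph of order $n$ and degree $k$, and let $p\geq1$ with $p\equiv n\pmod 2$. If $k\geq 3p/2$, then $G$ is $p$-factor-critical if and only if $\alpha(G)\leq (n-p)/2$. For every $p\geq6$ with $p\equiv2\pmod4$, this equivalence fails for some graph of degree $3p/2-1$.
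\end{thm}

\begin{cor}\label{extend}
Let $q\geq2$. Every connected non-bipartite vertex-transitive graph of even order and degree at least $4q-3$ is $q$-extendable, and $4q-3$ cannot be replaced by $4q-4$.
\end{cor}

We use the method of Mader \cite{Mader} and Watkins \cite{Watkins}, in which a smallest extremal set is compared with its images under automorphisms in order to produce a block. Sun and Zhang \cite{SZ} apply this method to restricted edge-cuts; see also van den Heuvel and Jackson \cite{HJ}. We apply it directly to a smallest set that witnesses the failure of $p$-factor-criticality. Section 2 collects the tools. Section 3 describes how two images of such a set can lie relative to each other. Theorem \ref{main} is proved in Section 4, and its consequences in Section 5.

\section{Preliminaries}

Write $V=V(G)$ and $N[U]=U\cup N(U)$. By a \emph{component of $U$} we mean the vertex set of a component of $G[U]$. Let $\kappa$ be the vertex-connectivity of $G$. We will often use that
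\begin{equation}\label{cut}
|N(U)|\geq\kappa\quad\text{whenever $U\neq\emptyset$ and $N[U]\neq V$.}
\end{equation}
Since $N[U\cup W]=N[U]\cup N[W]$ and $N[U\cap W]\subseteq N[U]\cap N[W]$, we also have the submodular inequality
\begin{equation}\label{sub}
|N(U\cup W)|+|N(U\cap W)|\leq|N(U)|+|N(W)|.
\end{equation}

We need three known results.

\begin{thm}[\cite{Favaron,Yu}]\label{FY}
Let $G$ have order $n$, and let $1\leq p\leq n-2$ with $p\equiv n\pmod 2$. Then $G$ is $p$-factor-critical if and only if $c_0(V\setminus X)\leq|X|-p$ for every $X\subseteq V$ with $|X|\geq p$. Moreover, if $G$ is $p$-factor-critical, then $\kappa\geq p$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.5.1]{GR}}]\label{match}
A connected vertex-transitive graph has a matching that misses at most one vertex.
\end{thm}

Let $G$ be connected and not complete. A \emph{fragment} is a non-empty set $F$ with $N[F]\neq V$ and $|N(F)|=\kappa$. An \emph{atom} is a fragment of minimum cardinality. Each component of a fragment is a fragment by \eqref{cut}, so atoms induce connected subgraphs.

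\begin{thm}[\cite{Mader}; see {\cite[Section 3.4]{GR}}]\label{atom}
If $B$ is an atom and $F$ is a fragment, then $B$ is contained in one of $F$, $N(F)$ and $V\setminus N[F]$.
\end{thm}

In particular, distinct atoms are disjoint. So if $\Gamma$ is a transitive group of automorphisms, then the atoms are separating blocks of $\Gamma$, they partition $V$, and they are images of one another.

The images of any block $B$ partition $V$. The next lemma is standard.

\begin{Lemma}\label{block}
Let $B$ be a block of a transitive group $\Gamma$ of automorphisms of $G$, and let $\Gamma_B$ be its setwise stabilizer. Then $\Gamma_B$ is transitive on $B$, so $G[B]$ is vertex-transitive. The size of every orbit of $\Gamma_B$ on $V$ is a multiple of $|B|$. In particular, $|B|$ divides $|N(B)|$.
\end{Lemma}
\begin{proof}
An element of $\Gamma$ that maps one vertex of $B$ into $B$ belongs to $\Gamma_B$. Hence $\Gamma_B$ is transitive on $B$ and contains the stabilizer of each vertex of $B$. All vertex stabilizers $\Gamma_x$ have the same order, so $|\Gamma_B|=|B||\Gamma_x|$ for every $x\in V$. The orbit of $x$ under $\Gamma_B$ therefore has size $|B|\cdot[\Gamma_x:\Gamma_x\cap\Gamma_B]$. Finally, $N(B)$ is a union of orbits of $\Gamma_B$.
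\end{proof}

\section{Minimum deficient sets of vertex-transitive graphs}

Let $G$, $\Gamma$ and $p$ be as in Theorem \ref{main}, and put
\[
f(U)=|N(U)|-c_0(U).
\]
Throughout this section we assume that $f(B)\geq p$ for every separating block $B$, but that $G$ is not $p$-factor-critical. Then $G$ is not complete. Since an atom is a separating block, $\kappa\geq p$.

Call a non-empty set $U$ \emph{deficient} if $N[U]\neq V$ and $f(U)\leq p-1$. Deficient sets exist. Indeed, Theorem \ref{FY} and parity give a set $X_0$ with $c_0(V\setminus X_0)\geq|X_0|-p+2\geq2$, and the union of all but one of the odd components of $V\setminus X_0$ is deficient.

Fix a deficient set $A$ of minimum cardinality. Put $X=N(A)$ and $Z=V\setminus N[A]$, and let $c$ be the number of components of $A$.

\begin{Lemma}\label{basic}
$(a)$ $f(U)\geq p$ for every non-empty proper subset $U$ of $A$.\\
$(b)$ All components of $A$ are odd, and $|X|=p-1+c$.\\
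$(c)$ If $H$ is a component of $A$ and $\emptyset\neq Q\subseteq H$, then $c_0(H\setminus Q)\leq|Q|-1$.\\
$(d)$ $Z$ has an odd component $Z_1$, and $|Z_1|\geq|H|$ for every component $H$ of $A$.
\end{Lemma}
\begin{proof}
(a) We have $N[U]\subseteq N[A]\neq V$, and $U$ is too small to be deficient.

(b) As $|X|\geq\kappa\geq p$ and $f(A)\leq p-1$, the set $A$ has an odd component. The union of its odd components is deficient, so it is all of $A$. Thus $|X|\leq p-1+c$. If $c=1$, equality follows from $|X|\geq p$. If $c\geq2$, apply (a) to the union of $c-1$ components to get $p\leq|X|-(c-1)$.

(c) We may assume $Q\neq H$. Since $N(A\setminus Q)\subseteq X\cup Q$, parts (a) and (b) give
\[
p\leq f(A\setminus Q)\leq|X|+|Q|-(c-1)-c_0(H\setminus Q)=p+|Q|-c_0(H\setminus Q).
\]
So $c_0(H\setminus Q)\leq|Q|$. Equality is impossible because $|H|$ is odd.

(d) We have $c_0(V\setminus X)\equiv n-|X|\equiv c+1\pmod2$, so $Z$ has an odd component $Z_1$. The set $(A\setminus H)\cup Z_1$ has $c$ odd components, its neighborhood lies in $X$, and its closed neighborhood misses $H$. It is therefore deficient, and $|Z_1|\geq|H|$ by the choice of $A$.
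\end{proof}

Part (a) says little about subsets of $A$ all of whose components are even. The next lemma supplies the extra unit that we need for them.

\begin{Lemma}\label{nofragment}
$|N(U)|\geq p+1$ for every non-empty $U\subseteq A$.
\end{Lemma}
\begin{proof}
Suppose not. Then $\kappa=p$ and $U$ is a fragment. The atoms cover $V$, so by Theorem \ref{atom} some atom $B$ lies in $U$. As $G[B]$ is connected, $B$ lies in a component $H$ of $A$. Also $B\neq A$, since $f(B)\geq p$. Hence each non-empty subset $T$ of any atom is an image of a proper subset of $A$, and Lemma \ref{basic}(a) gives
\begin{equation}\label{inatom}
|N(T)|\geq p+c_0(T).
\end{equation}

Let $W=(A\setminus H)\cup Z_1$, so that $N(W)\subseteq X$ and $c_0(W)=c$. Let $B_1,\dots,B_m$ be the atoms that meet $W$, and put $W_0=W$ and $W_j=W_{j-1}\cup B_j$. Then $W_{j-1}\cap B_j=W\cap B_j$. By \eqref{sub} and \eqref{inatom},
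\[
|N(W_j)|\leq|N(W_{j-1})|+p-|N(W\cap B_j)|\leq|N(W_{j-1})|-c_0(W\cap B_j).
\]
Each component of $W$ is a disjoint union of components of the sets $W\cap B_j$. If it is odd, one of these pieces is odd. Hence $\sum_j c_0(W\cap B_j)\geq c$, and
\[
|N(W_m)|\leq|X|-c=p-1.
\]

On the other hand, $N[B]\subseteq H\cup X$ is disjoint from $W$. By Theorem \ref{atom}, $N[B]$ is a union of atoms, so it is disjoint from $W_m$. Thus $B\cap N[W_m]=\emptyset$, and \eqref{cut} gives $|N(W_m)|\geq p$, a contradiction.
\end{proof}

We call the sets $\varphi(A)$, $\varphi\in\Gamma$, the \emph{copies} of $A$. Lemmas \ref{basic} and \ref{nofragment} apply to all of them. Two copies $A_1$ and $A_2$ \emph{touch} if $A_1\cap N(A_2)\neq\emptyset$ or $A_2\cap N(A_1)\neq\emptyset$. No copy touches itself. The following lemma is the main step of the proof.

\begin{Lemma}\label{touch}
If two copies $A_1$ and $A_2$ touch, then $A_1\subseteq N[A_2]$ and every component of $A_1$ meets $N(A_2)$.
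\end{Lemma}
\begin{proof}
We may assume that the two copies are $A$ and $A'$. Put $X'=N(A')$, $Z'=V\setminus N[A']$ and
\[
a=|A\cap X'|,\qquad a'=|A'\cap X|.
\]
A component of $A$ that misses $X'$ lies in $Z'$ or in a component of $A'$. So each component of $A$ is of exactly one of the following kinds:
\begin{itemize}
\item \emph{free}: it lies in $Z'$ or is also a component of $A'$;
\item \emph{nested}: it is a proper subset of a component of $A'$;
\item \emph{cut}: it meets $X'$.
\end{itemize}
Let $s$ and $r$ be the numbers of free and of nested components of $A$. For a cut component $H$, let $\nu(H)$ be the number of components of $A'$ contained in $H$. These are odd components of $H\setminus X'$, so Lemma \ref{basic}(c) gives
\[
u(H):=|H\cap X'|-\nu(H)-1\geq0.
\]
Let $\varepsilon$ be the sum of $u(H)$ over the cut components of $A$. Define $s'$, $r'$ and $\varepsilon'$ in the same way, with $A$ and $A'$ interchanged.

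A component of $A$ that properly contains a component of $A'$ is cut, because it is connected. Hence $\sum_H\nu(H)=r'$. There are $c-s-r$ cut components of $A$, so, using symmetry,
\begin{equation}\label{count}
a=c-s-r+r'+\varepsilon,\qquad a'=c-s'-r'+r+\varepsilon'.
\end{equation}

Say that $A$ is \emph{exposed} if $s>0$ or $r'>0$ or $A\cap Z'\neq\emptyset$. Symmetrically, $A'$ is exposed if $s'>0$ or $r>0$ or $A'\cap Z\neq\emptyset$. It suffices to show that neither set is exposed.

\vskip 2mm
\textbf{Claim.} \emph{If $A$ is exposed, then $a'\leq c-s+\varepsilon$. Equality is possible only if $s=0$, $r'>0$ and $X\cap Z'=\emptyset$.}
\vskip 2mm

Suppose first that $s>0$, and let $U$ be the union of the free components of $A$. Then $N(U)\subseteq X\setminus A'$. If $U=A$, then $a=a'=0$, although the copies touch. So $U\neq A$, and Lemma \ref{basic}(a),(b) give
\[
p\leq f(U)\leq(p-1+c)-a'-s.
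\]
Thus $a'\leq c-s-1$.

Suppose next that $s=0$ and $r'>0$. Take a cut component $H$ of $A$ with $\nu(H)>0$, and let $U$ be the union of the components of $A'$ contained in $H$. Then $U$ is a proper subset of $A$, and $N(U)\subseteq(H\cap X')\cup(X\cap X')$. By Lemma \ref{basic}(a),(b),
\[
p\leq|H\cap X'|+|X\cap X'|-\nu(H)=u(H)+1+(p-1+c)-a'-|X\cap Z'|.
\]
Thus $a'\leq c+\varepsilon-|X\cap Z'|$.

Suppose finally that $s=r'=0$. Then some component $H$ of $A$ meets $Z'$. It is neither free nor nested, so it is cut, and $\nu(H)=0$. We have $N(H\cap Z')\subseteq(H\cap X')\cup(X\setminus A')$. By Lemma \ref{nofragment},
\[
p+1\leq u(H)+1+(p-1+c)-a'.
\]
Thus $a'\leq c+\varepsilon-1$. This proves the Claim, and the symmetric statement holds for $A'$.

\vskip 2mm
\textbf{Case 1.} Exactly one of the two sets, say $A$, is exposed.

Then $r=0$ and $A'\subseteq A\cup X$. Since $|A|=|A'|$, we get from \eqref{count} that
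\[
a'=|A'\setminus A|=|A\setminus A'|\geq a=c-s+r'+\varepsilon.
\]
So equality holds in the Claim and $r'=0$, which the Claim forbids.

\vskip 2mm
\textbf{Case 2.} Both sets are exposed.

By \eqref{count}, $a+a'=(c-s+\varepsilon)+(c-s'+\varepsilon')$. So equality holds in the Claim for both sets. Hence $s=s'=0$, $a'=c+\varepsilon$ and $X\cap Z'=X'\cap Z=\emptyset$. It follows that
\[
N(Z\cap Z')\subseteq X\cap X'\quad\text{and}\quad|X\cap X'|=|X|-a'\leq p-1.
\]
As $N[Z\cap Z']$ misses $A$, \eqref{cut} forces $Z\cap Z'=\emptyset$. Therefore $Z\subseteq A'$, and $Z_1$ lies in a component $H'$ of $A'$. The components of $A'$ have the same sizes as those of $A$, so $Z_1=H'$ by Lemma \ref{basic}(d). But then $H'$ is a free component of $A'$, contradicting $s'=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that $G$ is $p$-factor-critical, and let $B$ be a separating block. By Theorem \ref{FY}, $|N(B)|\geq\kappa\geq p$, and then
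\[
c_0(B)\leq c_0(V\setminus N(B))\leq|N(B)|-p.
\]
This proves the necessity.

For the sufficiency, suppose that $f(B)\geq p$ for every separating block $B$ but $G$ is not $p$-factor-critical. We use the notation of Section 3, and we will construct a separating block $B$ with $f(B)\leq p-1$.

We first record three facts about copies $A_1$, $A_2$ and $D$ of $A$.
\begin{itemize}
\item[(i)] If $v\in A_1\cap A_2$ and $A_1,A_2$ do not touch, then the components of $A_1$ and of $A_2$ containing $v$ coincide.
\item[(ii)] If $A_1$ and $A_2$ have a common component, then they do not touch.
\item[(iii)] If $A_1$ and $A_2$ have a common component and $D$ touches $A_1$, then $D$ touches $A_2$.
\end{itemize}
For (i), each of the two components is connected and misses the neighborhood of the other, so each contains the other. Facts (ii) and (iii) follow from Lemma \ref{touch}: a common component misses $N(A_2)$, and in (iii) it meets $N(D)$.

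Call two copies \emph{linked} if they are the ends of a sequence of copies in which consecutive terms intersect. Let $\mathcal A$ be the class of copies linked to $A$, and let $B$ be their union. The group $\Gamma$ permutes the classes, and different classes have disjoint unions. So $B$ is a block.

\vskip 2mm
\textbf{Claim 1.} \emph{$N(B)\subseteq X$.}
\vskip 2mm

Let $x\in N(B)$, and let $D$ be a copy containing $x$. Then $D\notin\mathcal A$, so $D\cap B=\emptyset$. Also $D$ touches some member of $\mathcal A$. Whenever $D$ touches $A_1\in\mathcal A$, Lemma \ref{touch} gives $A_1\subseteq N[D]\setminus D=N(D)$, and so $D$ touches every copy that meets $A_1$. Hence $D$ touches all members of $\mathcal A$, including $A$. By Lemma \ref{touch} again, $x\in N[A]\setminus A=X$.

\vskip 2mm
\textbf{Claim 2.} \emph{$B$ is separating.}
\vskip 2mm

Assume first that no two distinct copies have a common component. By (i), a copy that meets $N[A]$ equals $A$ or touches $A$, and so it lies in $N[A]$ by Lemma \ref{touch}. By induction along sequences of intersecting copies, $B\subseteq N[A]$. With Claim 1 this gives $N[B]\subseteq N[A]\neq V$, so $B$ is separating.

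Now assume that distinct copies $A_1$ and $A_2$ have a common component. Take $v\in A_1\setminus A_2$. By (ii), $v\notin N[A_2]$. If a copy $D$ containing $v$ touched $A_1$, then it would touch $A_2$ by (iii), and Lemma \ref{touch} would give $v\in N[A_2]$. So no copy containing $v$ touches $A_1$. By (i), all copies containing $v$ have the same component at $v$. Since $\Gamma$ is transitive, the same is true at every vertex. Thus any two intersecting copies have a common component.

By (iii), a copy that touches $A$ now touches every member of $\mathcal A$. It cannot touch itself, so it is not in $\mathcal A$. Hence $B\cap X=\emptyset$, and each component of $A$ is a component of $B$. So either $B=A$ or $G[B]$ is disconnected. In both cases $B$ is separating.

\vskip 2mm
\textbf{Claim 3.} \emph{$f(B)\leq p-1$.}
\vskip 2mm

By Lemma \ref{block} and Theorem \ref{match}, $G[B]$ has a matching that misses exactly $c_0(B)$ vertices. The $c$ components of $A$ are odd components of $B\setminus X$. Each of them contains a vertex that is missed or is matched into $B\cap X$. Hence $c\leq c_0(B)+|B\cap X|$. By Claim 1 and Lemma \ref{basic}(b),
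\[
f(B)\leq|X|-|B\cap X|-c_0(B)\leq|X|-c=p-1.
\]

Claims 2 and 3 contradict our hypothesis, and Theorem \ref{main} follows. \qed

\section{Proofs of Theorems \ref{threshold} and \ref{alpha}}

In this section $G$ is connected and vertex-transitive, and blocks are blocks of its automorphism group. We begin with two facts about the edges that leave a block.

\begin{Lemma}\label{edges}
Let $B\neq V$ be a block of size $b$, and let each vertex of $B$ have $e$ neighbors outside $B$.\\
$(a)$ If $|N(B)|=2b$ and $e>3b/2$, then $G$ is isomorphic to a spanning subgraph of $C_\ell[G[B]]$, where $\ell=n/b$.\\
$(b)$ Suppose $|N(B)|=b$. Then either $V=B\cup N(B)$, or $e\leq b/j$ for some divisor $j\geq2$ of $b$. If moreover $B$ is independent, then $G$ is bipartite.
\end{Lemma}
\begin{proof}
(a) Each vertex of $B$ is non-adjacent to exactly $m=2b-e<b/2$ vertices of $N(B)$. Let $x\in N(B)$ be non-adjacent to $m'$ vertices of $B$, and let $O$ be its orbit under the stabilizer of $B$. Counting non-adjacent pairs in $B\times O$ gives $m'|O|\leq mb$. So $m'\leq m$ by Lemma \ref{block}.

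Let $B_1$ be the image of $B$ containing $x$. The neighbors of $x$ in $B$ lie in $N(B_1)$, and there are at least $b-m>m$ of them. Each vertex of $B_1$ is non-adjacent to only $m$ vertices of $N(B_1)$, so it has a neighbor in $B$. Thus $B_1\subseteq N(B)$, and $N(B)$ is the union of two images of $B$. Contracting each image of $B$ to a vertex therefore gives a connected $2$-regular graph, that is, a cycle.

(b) There are $eb$ edges between $B$ and $N(B)$, and each vertex of $N(B)$ has just $e$ neighbors outside its own image of $B$. So, for each vertex of $N(B)$, all these $e$ neighbors lie in $B$. If $B$ is independent, then $G$ is bipartite with parts $B$ and $N(B)$, because it is connected.

In general, transitivity shows that the $e$ outside neighbors of any vertex lie in a single image of $B$. By Lemma \ref{block}, $N(B)$ is one orbit of the stabilizer of $B$. So it meets $j$ images of $B$ in $b/j$ vertices each, for some $j$. Hence $e\leq b/j$. If $j=1$, then no edge leaves $B\cup N(B)$, and $V=B\cup N(B)$.
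\end{proof}

\begin{Lemma}\label{dichotomy}
Suppose that $G$ is non-bipartite of degree $k\geq p+1$, where $p\geq1$ and $p\equiv n\pmod2$, and that $G$ is not $p$-factor-critical. Then one of the following holds.\\
$(a)$ $G$ is isomorphic to a spanning subgraph of $C_\ell[\overline{K_b}]$, where $\ell$ is odd and $b\leq p-2$.\\
$(b)$ $p\geq6$ and $k\leq 3p/2-1$. Moreover, if $p=6$ and $k=8$, then $G\cong C_\ell[K_3]$ with $\ell$ even.
\end{Lemma}
\begin{proof}
By Theorem \ref{main} there is a separating block $B$ with $|N(B)|\leq p-1+c_0(B)$. By Lemma \ref{block}, $B$ has $c$ components of a common size $h$, and $|N(B)|=db$ for an integer $d\geq1$, where $b=|B|=ch$. Note that $b$ divides $n$, and that
\begin{equation}\label{two}
p\geq db-c_0(B)+1,\qquad k\leq db+h-1.
\end{equation}

\textbf{Case 1.} $h=1$.

By Lemma \ref{edges}(b), $d\geq2$. By \eqref{two}, $p\geq(d-1)b+1$ and $k\leq db$. If $d=2$ and $k>3b/2$, then $G$ is a spanning subgraph of $C_\ell[\overline{K_b}]$ by Lemma \ref{edges}(a). Here $\ell$ is odd because $G$ is non-bipartite. So $b\equiv n\equiv p\pmod2$, whence $b\leq p-2$ and (a) holds.

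Otherwise $k\leq\frac32(d-1)b\leq\frac32(p-1)<\frac32p-1$, and $k\geq p+1$ gives $p\geq5$. If $p=5$, then $k=6$ and $(d-1)b=4$. Since $n$ is then odd, $b=1$ and $d=5$, contrary to $k\leq db$. So (b) holds.

\vskip 2mm
\textbf{Case 2.} $h$ is even.

Here $p\geq db+1$. If $dc\geq2$, then $h\leq db/2$, so $k\leq\frac32db-1$ by \eqref{two}. If $d=c=1$, then $N[B]\neq V$ because $B$ is separating, and Lemma \ref{edges}(b) gives the same bound on $k$. Thus $p+1\leq k\leq\frac32(p-1)-1$. So $p\geq7$ and (b) holds.

\vskip 2mm
\textbf{Case 3.} $h$ is odd and $h\geq3$.

Here $p\geq db-c+1$.

\textbf{Subcase 3.1.} $d\geq2$.

Then $p\geq c(dh-1)+1\geq6$, and by \eqref{two},
\[
3p-2k\geq db-3c-2h+5\geq(c-1)(2h-3)+2\geq2.
\]
If $p=6$, then $c=1$, $d=2$ and $h=3$. If also $k=8$, then $G\cong C_\ell[K_3]$ by Lemma \ref{edges}(a), and $\ell$ is even because $n$ is even.

\textbf{Subcase 3.2.} $d=1$ and $V=B\cup N(B)$.

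Then $c\geq2$ because $B$ is separating. Since $n=2b$, both $p$ and $b-c$ are even. So $p\geq b-c+2=c(h-1)+2\geq6$, and by \eqref{two},
\[
3p-2k\geq(c-2)(h-3)+2\geq2.
\]
If $p=6$, then $c=2$ and $h=3$. If also $k=8$, then $B$ and $N(B)$ each induce two disjoint triangles and are completely joined, so $G\cong C_4[K_3]$.

\textbf{Subcase 3.3.} $d=1$ and $V\neq B\cup N(B)$.

By Lemma \ref{edges}(b), $k\leq b/j+h-1$ for a divisor $j\geq2$ of $b$. From $b-c+2\leq p+1\leq k\leq b/2+h-1$ we get $(c-2)(h-2)\leq-2$, so $c=1$. Then $b=h$ is odd, $j\geq3$ and $p\geq b$. Hence $p+1\leq k\leq\frac43p-1$, which gives $p\geq6$ and $k<\frac32p-1$.

So (b) holds in all three subcases.
\end{proof}

We will use one more simple observation. If a graph of degree $k\geq p$ is $p$-factor-critical, then
\begin{equation}\label{ind}
\alpha(G)\leq(n-p)/2.
\end{equation}
To see this, delete $p$ vertices outside a maximum independent set and take a perfect matching of the rest.

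\begin{proof}[Proof of Theorem \ref{threshold}]
Suppose that $G$ is not $p$-factor-critical, and apply Lemma \ref{dichotomy}. In case (a) we have $2p-4\leq k\leq2b\leq2p-4$. So $b=p-2$ and $G\cong C_\ell[\overline{K_{p-2}}]$, and $k\geq p+1$ gives $p\geq5$. In case (b), $2p-4\leq k\leq\frac32p-1$ and $p\geq6$ force $p=6$ and $k=8$. So $G\cong C_\ell[K_3]$ with $\ell$ even.

Conversely, for odd $\ell$ the graph $C_\ell[\overline{K_{p-2}}]$ has an independent set of size $(n-p+2)/2$, violating \eqref{ind}. In $C_\ell[K_3]$ with $\ell\geq4$, deleting the six neighbors of one copy of $K_3$ leaves an odd component. Both graphs have degree $2p-4$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alpha}]
The necessity is \eqref{ind}. Suppose that $\alpha(G)\leq(n-p)/2$ but $G$ is not $p$-factor-critical. Then $G$ is non-bipartite and $k\geq p+1$, so Lemma \ref{dichotomy} applies. Case (b) is excluded by $k\geq3p/2$. In case (a) we get $\alpha(G)\geq(n-b)/2>(n-p)/2$, a contradiction.

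For the last assertion, let $p=2h$ with $h\geq3$ odd, and let $\ell\geq4$ be even. The graph $C_\ell[K_h]$ has degree $3p/2-1$ and independence number $\ell/2\leq(n-p)/2$. Deleting the $p$ neighbors of one copy of $K_h$ leaves an odd component, so this graph is not $p$-factor-critical.
\end{proof}

\begin{proof}[Proof of Corollary \ref{extend}]
Since $4q-3\geq2q+1$, Theorem \ref{threshold} with $p=2q$ gives the first statement. For the second, take $C_\ell[\overline{K_{2q-2}}]$ with $\ell$ odd, which has degree $4q-4$. It has an independent set of size $n/2-q+1$ that avoids two consecutive copies of $\overline{K_{2q-2}}$. A matching with $q$ edges between these two copies lies in no perfect matching.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CLZ} M. Cao, M. Lu, X. Zhao, Matchings and near-optimal 2-factor packings in percolated vertex-transitive graphs, arXiv:2607.20157.
\bibitem{Chan} O. Chan, C.C. Chen, Q. Yu, On 2-extendable abelian Cayley graphs, Discrete Math. 146 (1995) 19--32.
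\bibitem{Favaron} O. Favaron, On $k$-factor-critical graphs, Discuss. Math. Graph Theory 16 (1996) 41--51.
\bibitem{Gallai} T. Gallai, Neuer Beweis eines Tutte'schen Satzes, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 8 (1963) 135--139.
\bibitem{GR} C. Godsil, G. Royle, Algebraic Graph Theory, Springer, New York, 2001.
\bibitem{HJ} J. van den Heuvel, B. Jackson, On the edge connectivity, hamiltonicity, and toughness of vertex-transitive graphs, J. Combin. Theory Ser. B 77 (1999) 138--149.
\bibitem{LG} Q. Li, X. Gao, Classification of 2-extendable bipartite and cubic non-bipartite vertex-transitive graphs, arXiv:1612.02988.
\bibitem{LHZ} Q. Li, J. He, H. Zhang, Matching preclusion for vertex-transitive networks, arXiv:1502.01442.
\bibitem{Lovasz} L. Lov\'asz, On the structure of factorizable graphs, Acta Math. Acad. Sci. Hungar. 23 (1972) 179--195.
\bibitem{LP} L. Lov\'asz, M.D. Plummer, Matching Theory, North-Holland, Amsterdam, 1986.
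\bibitem{Mader} W. Mader, Eine Eigenschaft der Atome endlicher Graphen, Arch. Math. 22 (1971) 333--336.
\bibitem{Plummer} M.D. Plummer, On $n$-extendable graphs, Discrete Math. 31 (1980) 201--210.
\bibitem{SZ} W. Sun, H. Zhang, 4-Factor-criticality of vertex-transitive graphs, Electron. J. Combin. 23(3) (2016) \#P3.1; arXiv:1409.2117.
\bibitem{Watkins} M.E. Watkins, Connectivity of transitive graphs, J. Combin. Theory 8 (1970) 23--29.
\bibitem{Yu} Q. Yu, Characterizations of various matching extensions in graphs, Australas. J. Combin. 7 (1993) 55--64.
\bibitem{ZS} H. Zhang, W. Sun, 3-Factor-criticality of vertex-transitive graphs, arXiv:1212.3940.
\end{thebibliography}

\end{document}
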